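\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\tres}{|\!|\!|}
\newcommand{\ji}{\langle}
\newcommand{\jd}{\rangle}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Generalized derivative Schr\"odinger equation]{On large non-vanishing
solutions of the generalized derivative Schr\"odinger equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Linares, Ponce and Santos on the
local well-posedness of
\[
\p_tu=i\p_x^2u+\mu\,|u|^{\alpha}\p_xu,\qquad 0<\alpha<1,\quad |\mu|=1,
\]
for large non-vanishing data in a weighted Sobolev space. The solution is
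multiplied by one smooth function of $x$, built from a mollification of the
datum. This makes the first order coefficient small, so that the smoothing
effect of the free group is enough and no theory of equations with variable
coefficients is needed. The argument also gives Lipschitz dependence on the
data and the pointwise-in-$x$ form of the smoothing effect.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem (IVP) for the generalized
derivative nonlinear Schr\"odinger equation
\begin{equation}\label{gdnls}
\begin{cases}
\p_tu=i\,\p_x^2u+\mu\,|u|^{\alpha}\p_xu,\qquad x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
with $u$ complex valued, $\alpha>0$, $\mu\in\C$ and $|\mu|=1$.

For $\alpha=2$ and $\mu=\pm1$ this is a form of the derivative nonlinear
Schr\"odinger equation, which is completely integrable \cite{KN} and globally
well-posed in $H^{1/2}(\R)$ \cite{BP}. For real $\mu$ and other powers, Hayashi
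and Ozawa \cite{MHO} proved local well-posedness in $H^2$ when $\alpha\ge1$, and
Pineau and Taylor \cite{PT} proved it in $H^s$, $2-\alpha/2<s<2\alpha$, when
$1<\alpha<2$. For $\alpha<1$ the function $|z|^\alpha$ is not even Lipschitz.
If in addition $\mu$ is not real, one expects to need integrability of
$|u|^\alpha$ in $x$, in view of Mizohata's condition \cite{Miz}.

In their study of the semilinear equation, Cazenave and Naumkin \cite{CN} got
around the roughness of $|z|^\alpha$ by working with solutions for which
$\ji x\jd^m|u|$ is bounded above and below. Linares, Ponce and Santos adapted
this idea to \eqref{gdnls}, first for small data \cite{LPS1} and then for data of
any size \cite{LPS2}. Our purpose is to give a short, self-contained proof of
the main theorem of \cite{LPS2}.

Given positive integers $m,M,k$, put $s=k+\frac12$ and let $X$ be the space
defined by the norm
\[
\|f\|_X=\|f\|_{s,2}+\|\ji x\jd^mf\|_\infty
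+\sum_{j=0}^M\|\ji x\jd^m\p_x^{j+1}f\|_2 .
\]

\begin{theorem}\label{main}
Let $\alpha>0$ and let $m,M,k$ be positive integers with
\[
m\alpha>1,\qquad k\ge m+M+1 .
\]
Suppose that
\begin{equation}\label{data}
\|u_0\|_X\le\nu,\qquad \inf_{x\in\R}\,\ji x\jd^m|u_0(x)|\ge\lambda>0 .
\end{equation}
There are $T,\eta,C>0$, depending only on $\alpha,m,M,k,\nu,\lambda$, for which
the following hold.

\smallskip
{\rm(i)} The IVP \eqref{gdnls} has a solution $u\in C([0,T]:X)$ with
$\ji x\jd^m|u|\ge\lambda/2$ on $\R\times[0,T]$ and
\begin{equation}\label{strong}
\|\p_x^{k+1}u\|_{L^\infty_xL^2_T}<\infty .
\end{equation}

{\rm(ii)} It is the only solution in the larger class
\begin{equation}\label{class}
\begin{aligned}
&u\in C([0,T]:H^s(\R)),\qquad \ji x\jd^mu\in L^\infty([0,T]:L^\infty(\R)),\\
&\ji x\jd^m\p_x^{j+1}u\in C([0,T]:L^2(\R)),\qquad j=0,\dots,M,\\
&\sup_{n\in\Z}\|\p_x^{k+1}u\|_{L^2([n,n+1]\times[0,T])}<\infty .
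\end{aligned}
\end{equation}

{\rm(iii)} Statements {\rm(i)} and {\rm(ii)} hold, with the same $T$, for every
datum $\phi$ with $\|\phi-u_0\|_X\le\eta$. The solutions $u^\phi,u^\psi$
corresponding to two such data satisfy
\[
\sup_{[0,T]}\|u^\phi(t)-u^\psi(t)\|_X
+\|\p_x^{k+1}(u^\phi-u^\psi)\|_{L^\infty_xL^2_T}\le C\,\|\phi-\psi\|_X .
\]
\end{theorem}

\begin{remark}
(a) Theorem 1.1 of \cite{LPS2} asserts existence, uniqueness and continuous
dependence in the class \eqref{class} for $0<\alpha<1$, $m=[2/\alpha+1]$ and some
unspecified $M$. It is therefore contained in Theorem \ref{main}, where one may
take $M=1$. That $m>1/\alpha$ should suffice is remarked in \cite{LPS1,LPS2}.
Property \eqref{strong} was obtained in \cite{LPS1} for small data.

(b) Data are compared in the norm of $X$. Continuity into the class
\eqref{class} cannot hold for a weaker topology, as one sees by taking $t=0$.

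(c) The equation with nonlinearity $\mu\,\p_x(|u|^\alpha u)$, also mentioned in
\cite{LPS2}, is not considered here.
\end{remark}

The smoothing effect of the free group \cite{KPV1} recovers the derivative lost
in \eqref{gdnls}, but at the price of a factor
$\||u|^\alpha\|_{L^1_xL^\infty_T}$, which does not tend to zero with $T$. In
\cite{LPS2} the term $\mu|u_0|^\alpha\p_xu$ is therefore moved to the linear
part. The proof then relies on the pseudo-differential theory of Kenig, Ponce
and Vega \cite{KPV98} for Schr\"odinger equations with variable coefficients.
Weighted estimates have to be derived for the new propagator, and continuous
dependence requires a separate argument because the propagator changes with the
datum.

We observe that the first order term does not have to be removed exactly. It is
enough to remove $b(x)\p_xu$, where $b$ is any function such that
$\ji x\jd^{m\alpha}(\mu|u_0|^\alpha-b)$ is uniformly small. We may thus take $b$
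smooth, and then $b\,\p_x$ is eliminated by the integrating factor
\[
g(x)=\exp\Big(\frac1{2i}\int_0^xb(y)\,dy\Big).
\]
Since $g$ is smooth and independent of $t$, this costs no derivatives, and one
$g$ serves for all nearby data. A second simplification is to place the forcing
term in a space whose bounded elements form an algebra. A single inequality,
\eqref{key} below, then replaces the term by term estimates of
\cite{LPS1,LPS2}. It gives the invariance of a ball, the contraction property
and the dependence on the data.

The ingredients have well known sources. Gauge transformations depending on the
solution were used by Hayashi and Ozawa \cite{HO} to remove the smallness
assumption of \cite{KPV1} in one dimension. Freezing the coefficient at $t=0$
comes from \cite{KPV98,LPS2}, and Bejenaru and Tataru \cite{BT} freeze only the
low frequency part of the datum. See also \cite{BuP} for one-dimensional
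smoothing estimates with an integrable first order coefficient. The use of the
lower bound is due to \cite{CN}, and the product and composition inequalities
are Moser's \cite{Mo}. Apart from basic facts on Sobolev spaces and the Fourier
transform, the only result that we use without proof is the Gagliardo--Nirenberg
inequality on an interval.

Section 2 contains the estimates for the free equation and the calculus
inequalities. Theorem \ref{main} is proved in Section 3.

\subsection{Notation}
We write $\ji x\jd=(1+x^2)^{1/2}$, $D=(-\p_x^2)^{1/2}$ and $I_n=[n,n+1]$. The
norms of $L^p(\R)$ and $H^s(\R)$ are $\|\cdot\|_p$ and $\|\cdot\|_{s,2}$, and
$C_b^\infty$ consists of the smooth functions that are bounded together with all
their derivatives. In mixed norms the subscript $T$ refers to $t\in[0,T]$, and
always $T\le1$. Constants $c$ depend only on $\alpha,m,M,k$, while constants $C$
may also depend on $\nu,\lambda$. Neither depends on $T$. Put
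\[
\om=\ji x\jd^m,\qquad \gamma=m\alpha>1,\qquad
q=\om^{-\alpha}=\ji x\jd^{-\gamma}\in L^1(\R).
\]
For an integer $l\ge0$ and $r\in\R$ let
\begin{equation}\label{local}
\|f\|_{H^l_r}^2=\sum_{j=0}^l\|\ji x\jd^r\p_x^jf\|_2^2
\simeq\sum_{n\in\Z}\ji n\jd^{2r}\|f\|_{H^l(I_n)}^2 .
\end{equation}
By the Leibniz rule, $\|\ji x\jd^\sigma f\|_{H^l_r}\simeq\|f\|_{H^l_{r+\sigma}}$.
Forcing terms will be written as $q\,\om^{-1}f$ with $f$ in the space $Z$, and
solutions will be measured by $\tres\cdot\tres$, where
\[
\|f\|_Z=\|f\|_{H^k_{-m-\gamma/2}}+\|f\|_{H^{M+1}_{-\gamma}},\qquad
\tres v\tres=\sup_{[0,T]}\|v(t)\|_X+\sum_{j=0}^{k+1}\|\p_x^jv\|_{L^\infty_xL^2_T}.
\]
Finally, $\A=Z\cap L^\infty$, with the sum of the two norms. Note that
$C_b^\infty\subset\A$.

\section{Linear Estimates}

Consider the IVP
\begin{equation}\label{free}
\p_tv=i\p_x^2v+h,\qquad v(0)=v_0,
\end{equation}
whose solution is $v(t)=e^{it\p_x^2}v_0+\int_0^te^{i(t-t')\p_x^2}h(t')\,dt'$.
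The first lemma is the smoothing effect of \cite{KPV1}. Its proof is short, and
we include it.

\begin{lemma}\label{kato}
If $v_0\in H^{1/2}(\R)$ and $q^{-1/2}h\in L^2_TL^2_x$, then
$v\in C([0,T]:H^{1/2}(\R))$ and
\[
\sup_{[0,T]}\|v(t)\|_{1/2,2}+\|\p_xv\|_{L^\infty_xL^2_T}
\le c\,\big(\|v_0\|_{1/2,2}+\|q^{-1/2}h\|_{L^2_TL^2_x}\big).
\]
\end{lemma}

\begin{proof}
The $L^2$ norm of $v(t)$ is controlled by Duhamel's formula. By the
Cauchy--Schwarz inequality,
$\|h\|_{L^1_xL^2_T}\le\|q\|_1^{1/2}\|q^{-1/2}h\|_{L^2_TL^2_x}$, and the same holds
on any subinterval of $[0,T]$.

The substitution $\tau=\xi^2$ on each of the half-lines $\pm\xi>0$ and
Plancherel's theorem in $t$ give
$\|D^{1/2}e^{it\p_x^2}\varphi\|_{L^\infty_xL^2_t}\le c\|\varphi\|_2$. With
$\varphi=D^{-1/2}\p_xv_0$ this settles the case $h=0$. The dual inequality
\[
\Big\|D^{1/2}\int_{t_1}^{t_2}e^{-it\p_x^2}h(t)\,dt\Big\|_2
\le c\,\|h\|_{L^1_xL^2(t_1,t_2)}
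\]
gives the bound and the continuity of the Duhamel term in $H^{1/2}$.

It remains to estimate $\p_xv$ when $v_0=0$. Extend $h$ by zero outside $[0,T]$
and $v$ by Duhamel's formula, so that $v$ is bounded in $L^2$ and vanishes for
$t<0$. The Fourier transforms in $t$ of $e^{-t}v$ and $e^{-t}h$, denoted by $V$
and $H$, satisfy $(\kappa^2-\p_x^2)V=-iH$, where $\kappa^2=\tau-i$ and
$\operatorname{Re}\kappa>0$. Hence $V=(2i\kappa)^{-1}e^{-\kappa|\cdot|}*H$, the
convolution being in $x$, and
\[
|\p_xV(x,\tau)|\le\frac12\int_\R|H(y,\tau)|\,dy .
\]
Minkowski's inequality and Plancherel's theorem yield
$\|\p_xv\|_{L^\infty_xL^2_T}\le c\|h\|_{L^1_xL^2_T}$.
\end{proof}

To handle the weights we use the Gagliardo--Nirenberg inequalities \cite{Ni} on
an interval $I$ of length one. For integers $0\le j\le l$, $l\ge1$, they read
\begin{align}
\|\p_x^jf\|_{L^2(I)}&\le c_l\,\|f\|_{L^2(I)}^{1-j/l}\|f\|_{H^l(I)}^{j/l},
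\label{gn1}\\
\|\p_x^jf\|_{L^{2l/j}(I)}&\le c_l\,\|f\|_{L^\infty(I)}^{1-j/l}\|f\|_{H^l(I)}^{j/l}.
\label{gn2}
\end{align}
From \eqref{gn1} and Young's inequality,
$\ji n\jd^{m-j}\|\p_x^jf\|_{L^2(I_n)}\le c(\ji n\jd^m\|f\|_{L^2(I_n)}+\|f\|_{H^m(I_n)})$.
Squaring and summing over $n$ we get
\begin{equation}\label{interp}
\|\ji x\jd^{m-j}\p_x^jf\|_2\le c\,(\|\om f\|_2+\|f\|_{m,2}),\qquad 0\le j\le m .
\end{equation}

\begin{lemma}\label{embed}
For $v\in X$,
\begin{align}
\|\om v\|_{\A}+\|\om\,\p_xv\|_\infty&\le c\,\|v\|_X,\label{emb1}\\
\|\om\,\p_xv\|_Z&\le c\,\big(\|v\|_X+\|q^{1/2}\p_x^{k+1}v\|_2\big).\label{emb2}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\om f\|_Z\simeq\|f\|_{H^k_{-\gamma/2}}+\|f\|_{H^{M+1}_{m-\gamma}}$.
Thus \eqref{emb1} follows from
$\|\ji x\jd^{m-\gamma}v\|_2\le\|q\|_2\|\om v\|_\infty$ and, since $M\ge1$, from
Sobolev's embedding. In \eqref{emb2} the only term that is not obviously
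controlled is $\|\ji x\jd^{m-\gamma}\p_x^{M+2}v\|_2$. As $\gamma>1$ and
$k\ge m+M+1$, it is bounded by \eqref{interp} with $j=1$ and $f=\p_x^{M+1}v$.
\end{proof}

Let $S(v_0,f)$ denote the solution of \eqref{free} with $h=q\,\om^{-1}f$.

\begin{lemma}\label{linear}
Let $v_0\in X$, $f\in L^2_TZ$ and $K=\|v_0\|_X+\|f\|_{L^2_TZ}$. Then
$v=S(v_0,f)$ belongs to $C([0,T]:X)$, and
\begin{align}
\tres v\tres+\|\om\,\p_xv\|_{L^2_TZ}&\le c_1K,\label{lin1}\\
\sup_{[0,T]}\|\om(v(t)-v_0)\|_\infty&\le c_1T^{1/4}K,\label{lin2}
\end{align}
where $c_1$ depends only on $\alpha,m,M,k$.
\end{lemma}

\begin{proof}
By the definition of $Z$,
\[
\|h\|_{L^2_TH^k_{\gamma/2}}+\|h\|_{L^2_TH^{M+1}_m}\le cK .
\]
Lemma \ref{kato}, applied to $\p_x^jv$ for $0\le j\le k$, shows that
$v\in C([0,T]:H^s)$. It bounds by $cK$ this norm and the norms
$\|\p_x^{j+1}v\|_{L^\infty_xL^2_T}$.

Next, $x^me^{it\p_x^2}=e^{it\p_x^2}(x-2it\p_x)^m$, and $(x-2it\p_x)^m$ is a
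combination of the operators $x^l\p_x^j$, $l+j\le m$, with coefficients
polynomial in $t$. By \eqref{interp}, $e^{it\p_x^2}$ is therefore a strongly
continuous group on $Y=\{\varphi\in H^m:\om\varphi\in L^2\}$, with norm at most
$c$ for $|t|\le1$. Let $1\le j\le M+1$. Since $j+m\le k$, the norms of
$\p_x^jv_0$ in $Y$ and of $\p_x^jh$ in $L^2_TY$ are at most $cK$. Duhamel's
formula gives $\om\,\p_x^jv\in C([0,T]:L^2)$, with norm at most $cK$.

In particular $\|\om\,\p_tv\|_{L^2_TL^2_x}\le cK$, by the equation. Hence
$d=\om(v(t)-v(t'))$ satisfies $\|d\|_2\le cK|t-t'|^{1/2}$ and
$\|\p_xd\|_2\le cK$, so that
\begin{equation}\label{holder}
\|d\|_\infty\le\big(2\|d\|_2\|\p_xd\|_2\big)^{1/2}\le cK|t-t'|^{1/4}.
\end{equation}
This proves \eqref{lin2}, the continuity of $v$ in $X$, and the bound for
$\tres v\tres$. The rest of \eqref{lin1} follows from \eqref{emb2} and
$\|q^{1/2}\p_x^{k+1}v\|_{L^2_TL^2_x}\le\|q\|_1^{1/2}\|\p_x^{k+1}v\|_{L^\infty_xL^2_T}$.
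\end{proof}

We close the section with Moser's inequalities \cite{Mo} in the space $Z$.

\begin{lemma}\label{moser}
{\rm(a)} There is $c_2$, depending only on $\alpha,m,M,k$, such that
\begin{equation}\label{tame}
\|fh\|_Z\le c_2\,(\|f\|_\infty\|h\|_Z+\|f\|_Z\|h\|_\infty).
\end{equation}
In particular, multiplication is a bounded bilinear map on $\A$.

{\rm(b)} If $G\in C_c^\infty(\C)$, where $\C$ is identified with $\R^2$, then
$f\mapsto G(f)$ maps $\A$ into $\A$ and is bounded and Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
If $j_1+\dots+j_p=l\ge1$, then H\"older's inequality and \eqref{gn2} give
\[
\Big\|\prod_{i=1}^p\p_x^{j_i}f_i\Big\|_{L^2(I_n)}
\le c_{l,p}\prod_{i=1}^p\|f_i\|_\infty^{1-j_i/l}\|f_i\|_{H^l(I_n)}^{j_i/l}.
\]
By the Leibniz rule and the chain rule it follows that, for $l\le k$,
\begin{align*}
\|fh\|_{H^l(I_n)}&\le c\,(\|f\|_\infty\|h\|_{H^l(I_n)}+\|f\|_{H^l(I_n)}\|h\|_\infty),\\
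\|G(f)\|_{H^l(I_n)}&\le C'\,(1+\|f\|_{H^l(I_n)}),
\end{align*}
where $C'$ depends only on $k$, $G$ and a bound for $\|f\|_\infty$. Insert these
in \eqref{local}, with $(l,r)=(k,-m-\gamma/2)$ and $(l,r)=(M+1,-\gamma)$. In both
cases $\sum_n\ji n\jd^{2r}<\infty$. We obtain (a), and the boundedness of
$f\mapsto G(f)$ on bounded subsets of $\A$. The latter applies also to $\p_zG$
and $\p_{\bar z}G$. So the Lipschitz bound follows from (a) and
\[
G(f)-G(h)=\int_0^1\big[\p_zG(f_\theta)(f-h)
+\p_{\bar z}G(f_\theta)\overline{(f-h)}\,\big]\,d\theta,
\]
where $f_\theta=h+\theta(f-h)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\emph{Step 1. The change of unknown.}
Note that $\lambda\le\nu$. Fix $G\in C_c^\infty(\C)$, depending only on
$\alpha,\nu,\lambda$, with $G(z)=|z|^\alpha$ for $\lambda/2\le|z|\le2\nu$. As long as
\begin{equation}\label{annulus}
\lambda/2\le|\om u|\le2\nu,
\end{equation}
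the equation in \eqref{gdnls} is the same as
\begin{equation}\label{trunc}
\p_tu=i\p_x^2u+\mu\,q\,G(\om u)\,\p_xu .
\end{equation}

Let $\varepsilon=1/(8c_1c_2)$. By \eqref{emb1}, the function $G(\om u_0)$ and its
derivative are bounded by $C$. Mollifying it at the scale $\varepsilon/C$, we
obtain $\beta\in C_b^\infty$ such that
\begin{equation}\label{beta}
\|G(\om u_0)-\beta\|_\infty\le\varepsilon,\qquad
\|\p_x^j\beta\|_\infty\le C_j\quad(j\ge0).
\end{equation}
Define
\[
g(x)=\exp\Big(\frac{\mu}{2i}\int_0^xq\beta\,dy\Big),\qquad\text{so that}\quad
2ig'=\mu\,q\,\beta\,g .
\]
Since $q\in L^1$ and $|\p_x^jq|\le C_jq$, we have $|g^{\pm1}|\le C$ and
$|\p_x^j(g^{\pm1})|\le C_jq$ for $j\ge1$. Hence multiplication by $g^{\pm1}$ has
norm at most $C$ on $X$ and for $\tres\cdot\tres$. Indeed, functions in
$C_b^\infty$ are multipliers of $H^s$, and in the weighted $L^2$ norms the term
in which no derivative falls on $v$ is at most $C\|q\|_2\|\om v\|_\infty$.
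Moreover $\beta$, $1/g$, $g'/g$ and $g''/(qg)$ belong to $C_b^\infty$, and their
norms in $\A$ are at most $C$.

For $v=gu$ one has
$\p_tv-i\p_x^2v=g(\p_tu-i\p_x^2u)-2ig'\p_xu-ig''u$ and
$g\,\p_xu=\p_xv-(g'/g)v$. Therefore \eqref{trunc} is equivalent to
\begin{equation}\label{veq}
\p_tv=i\p_x^2v+q\,\om^{-1}F(v),\qquad F(v)=a(v)\,\om\,\p_xv+e(v),
\end{equation}
where
\[
a(v)=\mu\,\big(G(\om v/g)-\beta\big),\qquad
e(v)=-\Big(\frac{g'}{g}\,a(v)+\frac{ig''}{qg}\Big)\,\om v .
\]

\medskip
\noindent\emph{Step 2. The nonlinear estimate.}
By \eqref{emb1} and Lemma \ref{moser}, the maps $a,e:X\to\A$ are bounded and
Lipschitz on bounded sets. Also $\|a(v)-a(w)\|_\infty\le C\|\om(v-w)\|_\infty$,
and $F(0)=0$. Write
\[
F(v)-F(w)=a(v)\,\om\,\p_x(v-w)+(a(v)-a(w))\,\om\,\p_xw+e(v)-e(w).
\]
We apply \eqref{tame} to the two products, and use \eqref{emb1} for the
$L^\infty$ norms of $\om\,\p_x(v-w)$ and $\om\,\p_xw$. If
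$\|v\|_X,\|w\|_X\le R$, this gives
\begin{equation}\label{key}
\begin{aligned}
\|F(v)-F(w)\|_Z\le{}&c_2\,\|a(v)\|_\infty\,\|\om\,\p_x(v-w)\|_Z\\
&+C\,\|\om(v-w)\|_\infty\,\|\om\,\p_xw\|_Z+C_R\,\|v-w\|_X .
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 3. Existence and dependence on the data.}
Choose $0<\eta\le\lambda/4$ so that $2\eta$ times the Lipschitz constant of $G$
is at most $\varepsilon$. Let $U=\{\phi\in X:\|\phi-u_0\|_X\le\eta\}$, and choose
$N$, depending only on the parameters in the theorem, with $\|g\phi\|_X\le N$ for
all $\phi\in U$. We solve for the forcing term. That is, for $\phi\in U$ we look
for a fixed point of
\[
\Phi_\phi(f)=F(S(g\phi,f))\qquad\text{in}\qquad
B_T=\{f\in L^2_TZ:\|f\|_{L^2_TZ}\le N\}.
\]
Below, $T$ is taken small in terms of $\alpha,m,M,k,\nu,\lambda$ only.

Let $\phi\in U$, $f\in B_T$ and $v=S(g\phi,f)$. By \eqref{lin1}, both
$\tres v\tres$ and $\|\om\,\p_xv\|_{L^2_TZ}$ are at most $R=2c_1N$. By
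\eqref{lin2},
\[
\sup_{[0,T]}\|\om(v(t)/g-u_0)\|_\infty\le\eta+CT^{1/4}\le2\eta .
\]
This has two consequences. First, $u=v/g$ satisfies \eqref{annulus} on
$\R\times[0,T]$. Second, by \eqref{beta} and the choice of $\eta$, we have
$\|a(v(t))\|_\infty\le2\varepsilon$ for all $t\in[0,T]$. Recall that
$2\varepsilon c_1c_2=\frac14$.

Take $w=0$ in \eqref{key}, so that the middle term vanishes, and take the $L^2$
norm in time. By \eqref{lin1},
\[
\|\Phi_\phi(f)\|_{L^2_TZ}
\le\big(\tfrac14+CT^{1/2}\big)\big(\|g\phi\|_X+\|f\|_{L^2_TZ}\big)\le N .
\]
Thus $\Phi_\phi$ maps $B_T$ into itself.

Now take $w=S(g\psi,\tilde f)$, with $\psi\in U$ and $\tilde f\in B_T$, and put
\[
K=\|g(\phi-\psi)\|_X+\|f-\tilde f\|_{L^2_TZ}.
\]
Lemma \ref{linear} applies to $v-w=S(g(\phi-\psi),f-\tilde f)$. In particular
\[
\sup_{[0,T]}\|\om(v-w)\|_\infty\le C\|\phi-\psi\|_X+c_1T^{1/4}K .
\]
Hence \eqref{key} yields
\begin{equation}\label{contr}
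\begin{aligned}
\|\Phi_\phi(f)-\Phi_\psi(\tilde f)\|_{L^2_TZ}
&\le\big(\tfrac14+CT^{1/4}\big)K+C\|\phi-\psi\|_X\\
&\le\tfrac12\|f-\tilde f\|_{L^2_TZ}+C\|\phi-\psi\|_X .
\end{aligned}
\end{equation}

With $\psi=\phi$, \eqref{contr} shows that $\Phi_\phi$ is a contraction of $B_T$.
Let $f_\phi$ be its fixed point. Then $S(g\phi,f_\phi)$ solves \eqref{veq}, so
$u^\phi=g^{-1}S(g\phi,f_\phi)$ solves \eqref{trunc} with datum $\phi$. It
satisfies \eqref{annulus}, and so it solves the equation in \eqref{gdnls}. By
Lemma \ref{linear}, $u^\phi\in C([0,T]:X)$ and $\tres u^\phi\tres\le C$. This
proves (i) for every datum in $U$.

Applied to the fixed points, \eqref{contr} gives
$\|f_\phi-f_\psi\|_{L^2_TZ}\le C\|\phi-\psi\|_X$. By \eqref{lin1} it follows that
$\tres u^\phi-u^\psi\tres\le C\|\phi-\psi\|_X$, which is the estimate in (iii).

\medskip
\noindent\emph{Step 4. Uniqueness.}
Let $u$ be any solution in the class \eqref{class} whose datum $u_0$ satisfies
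\eqref{data}. Then $u$ is bounded in $X$, and the equation gives
$\om\,\p_tu\in L^\infty_TL^2_x$. As in \eqref{holder}, $\om u$ is continuous in
time with values in $L^\infty$. So \eqref{annulus} holds on some interval
$[0,T']$, and there $v=gu$ solves \eqref{veq}.

Since $\sum_n\ji n\jd^{-\gamma}<\infty$, the last condition in \eqref{class}
implies that $q^{1/2}\p_x^{k+1}u\in L^2_TL^2_x$. The same is then true of $v$. By
\eqref{emb2}, and \eqref{key} with $w=0$, the function $f=F(v)$ belongs to
$L^2_{T'}Z$. Decreasing $T'$, we may assume that $f\in B_{T'}$ and that Step 3
applies on $[0,T']$. Uniqueness for \eqref{free} in $C([0,T']:L^2)$ gives
$v=S(gu_0,f)$. Thus $f$ is the unique fixed point of $\Phi_{u_0}$ in $B_{T'}$. We
conclude that two solutions in the class \eqref{class} with a common datum
satisfying \eqref{data} agree for a short time.

Finally, let $\phi\in U$ and let $u$ be a solution in the class \eqref{class}
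with datum $\phi$. By continuity there is a largest $t_0\in[0,T]$ such that
$u=u^\phi$ on $[0,t_0]$. The function $u^\phi(t_0)$ satisfies \eqref{data} with
other values of $\nu$ and $\lambda$. If $t_0<T$, what we have just proved,
applied from time $t_0$, would contradict the choice of $t_0$. Hence $u=u^\phi$
on $[0,T]$. This proves (ii) for every datum in $U$, and completes the proof of
Theorem \ref{main}. \qed

\end{document}
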